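\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prb}[1]{\textnormal{\scshape #1}}
\newcommand{\BSR}{\prb{Basis Sequence Reconfiguration}}
\newcommand{\SBSR}{\prb{Shortest Basis Sequence Reconfiguration}}
\newcommand{\STSR}{\prb{Spanning Tree Sequence Reconfiguration}}
\newcommand{\SSTSR}{\prb{Shortest Spanning Tree Sequence Reconfiguration}}
\newcommand{\DST}{\prb{Directed Steiner Tree}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbb M}
\newcommand{\bW}{\mathbb W}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cl}{\operatorname{cl}}
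\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Tight bounds for basis sequence reconfiguration\\ in the union of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two sequences of pairwise disjoint bases of $k$ matroids, \BSR{} asks whether single-element exchanges can turn one into the other while the bases stay disjoint.
Hanaka, Iwamasa, Kobayashi, Okada, and Saito solved this problem with $O(|E|^3)$ calls to basis oracles, where $E$ is the union of the ground sets, and obtained transformations of length $O(|E|^2)$.
We give an algorithm that makes $O(r|E|)$ calls and finds a transformation of length at most $2r-1$, where $r$ is the total rank.
Both bounds are optimal.
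For $k$ copies of one matroid of rank $\rho$, we show that the optimal length bound is $\rho\floor{3k/2}$, and that spanning trees attain it.
We also prove that finding a shortest transformation has the same approximability as \DST{} up to a constant factor.
The hardness holds already for two spanning trees of a simple graph, which answers questions of Hanaka et al.
\begin{description}
\item[Keywords] Combinatorial reconfiguration, Matroids, Diameter, Directed Steiner tree, Inapproximability
\end{description}
\end{abstract}

\section{Introduction}

A \emph{reconfiguration problem} asks whether one solution of a combinatorial problem can be turned into another by small changes, each of which again produces a solution; see the surveys~\cite{Heuvel,Nishimura}.
A basic example is \prb{Spanning Tree Reconfiguration}.
Since the spanning trees of a graph are the bases of a matroid, any two of them, $T$ and $T'$, are connected by $|T\setminus T'|$ exchanges of one edge for another~\cite{Ito}.
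Hanaka, Iwamasa, Kobayashi, Okada, and Saito~\cite{HIKOS} introduced the version in which several trees, or more generally several bases, are moved and must remain disjoint.
A basis may then have to leave its final position temporarily to make room for another one.
In this paper we determine how many extra steps this can cost.

Let $\bM=(M_1,\dots,M_k)$ be a sequence of matroids with ground sets $E_1,\dots,E_k$, which may overlap, and let $E=\bigcup_i E_i$.
A \emph{feasible basis sequence} is a tuple $\bX=(X_1,\dots,X_k)$ of pairwise disjoint sets in which $X_i$ is a basis of $M_i$.
An element of $E$ is \emph{free} in $\bX$ if it lies in no $X_i$.
An \emph{exchange} $(i,x,y)$ replaces $X_i$ by a basis $X_i-x+y$ of $M_i$, where $x\in X_i$ and $y$ is free; it \emph{removes} $x$ and \emph{inserts} $y$.
A \emph{reconfiguration sequence} is a succession of exchanges, and its \emph{length} is their number.

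\medskip\noindent
\fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}{%
\BSR\\
\textbf{Input:} Matroids $\bM=(M_1,\dots,M_k)$, given by basis oracles, and feasible basis sequences $\bB=(B_1,\dots,B_k)$ and $\bB'=(B'_1,\dots,B'_k)$.\\
\textbf{Question:} Is there a reconfiguration sequence from $\bB$ to $\bB'$?}}
\medskip

If every $M_i$ is the graphic matroid of the same connected multigraph, the problem is called \STSR.
The \prb{Shortest} variants ask for a reconfiguration sequence of minimum length, and we denote this length by $\dist(\bB,\bB')$.
Throughout the paper,
\[
 r=\sum_{i=1}^k|B_i| \qquad\text{and}\qquad d=\sum_{i=1}^k|B_i\setminus B'_i| .
\]

The main theorem of~\cite{HIKOS} states that \BSR{} is solvable in polynomial time.
Its proof takes $O(|E|^3)$ time and oracle calls and yields a reconfiguration sequence of length $O(|E|^2)$.
To our knowledge, no better bounds were known.
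Our main result replaces both by optimal ones.

\begin{theorem}\label{thm:main}
\BSR{} can be solved with $O(r|E|)$ oracle calls and $O(r|E|)$ further time.
For a yes-instance, the algorithm outputs a reconfiguration sequence of length at most $2r-\ceil{d/2}$.
Already for two partition matroids, this length is necessary for some yes-instance whenever $2\le d\le r$, and bounded-error randomized algorithms need $\Omega(r|E|)$ oracle calls whenever $|E|>r\ge4$.
\end{theorem}

In particular, for $r\ge2$ the largest finite distance is exactly $2r-1$.
When the matroids coincide, as they do for spanning trees, the answer is smaller, and we determine it as well.

\begin{theorem}\label{thm:identical}
Suppose that $M_1=\dots=M_k$ is a matroid of rank $\rho$.
Every yes-instance has a reconfiguration sequence of length at most $\rho\floor{3k/2}$, which can be found in polynomial time.
For all $k,\rho\ge1$, this length is necessary for some yes-instance of \STSR.
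\end{theorem}

Hanaka et al.\ also proved that \SBSR{} is NP-hard to approximate within some logarithmic factor, using two different partition matroids.
They left open the cases of two identical matroids and of spanning trees.
We settle these cases and identify the approximability of the problem.
In \DST, the input is a digraph with nonnegative arc costs, a root, and $t$ terminals, and one seeks a cheapest arc set containing a path from the root to every terminal.

\begin{theorem}\label{thm:approx}
Let $\alpha$ be a function with values at least $1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An $\alpha(t)$-approximation algorithm for \DST{} yields a $\max\{\alpha(d),3/2\}$-approximation algorithm for \SBSR.
\item Fix $k\ge2$ and $\varepsilon>0$.
An $\alpha(d)$-approximation algorithm for \SSTSR{} with $k$ trees in simple graphs yields a $(1+\varepsilon)\alpha(2t)$-approximation algorithm for \DST.
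\end{enumerate}
Both reductions run in polynomial time and call the given algorithm once.
\end{theorem}

\DST{} has a polynomial-time $O(t^\varepsilon)$-approximation~\cite{Charikar}, a randomized quasi-polynomial-time $O(\log^2t/\log\log t)$-approximation~\cite{GLL}, and an exact algorithm whose running time is $3^t$ times a polynomial~\cite{DW}.
It contains \prb{Set Cover}, so it is NP-hard to approximate within $(1-\varepsilon)\ln t$~\cite{DS}.
On $n$-vertex digraphs it has no polynomial-time $\log^{2-\varepsilon}n$-approximation unless NP has quasi-polynomial-time Las Vegas algorithms~\cite{HK}.
Theorem~\ref{thm:approx} transfers all of these results.

\begin{corollary}
Let $\varepsilon>0$.
\SBSR{} can be approximated within $O(d^\varepsilon)$ in polynomial time, within $O(\log^2d/\log\log d)$ in randomized quasi-polynomial time, and within $3/2$ in time $3^d|E|^{O(1)}$.
Even for two spanning trees of a simple graph, it is NP-hard to approximate within $(1-\varepsilon)\ln d$, and it has no polynomial-time $\log^{2-\varepsilon}|E|$-approximation unless NP has quasi-polynomial-time Las Vegas algorithms.
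\end{corollary}

\paragraph*{Related work.}
The algorithm of~\cite{HIKOS} repairs one cycle of misplaced elements at a time.
For each cycle it brings a free element along a path and then takes it back, which leads to the quadratic bound.
Our algorithm shares these paths among the cycles.
It splices closed walks into one another with a stack, as in Hierholzer's construction of Euler tours~\cite{Hierholzer}.
The difficulty specific to matroids is that a spliced walk may destroy exchanges that were planned earlier.
We avoid this by trying exchanges on a working copy and performing them only when their fundamental circuits have been fully explored.

The connection with \DST{} was discovered by Bousquet, Hatanaka, Ito, and M\"uhlenthaler~\cite{BHIM} for maximum matchings in bipartite graphs, which essentially correspond to matroids of rank one.
For these they obtained a $d^\varepsilon$-approximation and an exact fixed-parameter algorithm.
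Theorem~\ref{thm:approx}\,(i) extends their reduction to all matroids.
The idea of placing a swap at the end of a long path, which our lower bounds use, appears in both~\cite{BHIM} and~\cite{HIKOS}.

Other adjacency relations behave differently.
Kobayashi, Mahara, and Schwarcz~\cite{KMS} reconfigure unions of arborescences without recording the decomposition.
Symmetric exchanges between two bases are the subject of White's conjectures~\cite{White}.
Under these exchanges, B\'erczi, M\'atrav\"olgyi, and Schwarcz~\cite{BMS} proved a quadratic bound for pairs of bases of regular matroids, whereas Larson~\cite{Larson} showed that connectivity fails for general matroids.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and refer to~\cite{Oxley} for matroid terminology.
The rank function and the closure operator of $M_i$ are $\rk_i$ and $\cl_i$.
For a basis $X_i$ of $M_i$ and $y\in E_i\setminus X_i$, the unique circuit in $X_i+y$ is denoted by $C_i(y,X_i)$.
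For $x\in X_i$, the set $X_i-x+y$ is a basis if and only if $x\in C_i(y,X_i)$.
Thus this circuit can be found with $|X_i|$ oracle calls.

Given one basis, a basis oracle also lets us compute the rank of any set $Y$ in polynomial time.
We exchange elements outside $Y$ for elements of $Y$ as long as possible, and the part of the resulting basis inside $Y$ spans $Y$.
In running times, a membership test for $E_i$ and an oracle call on a set of the form $X_i-x+y$, for a currently stored basis $X_i$, count as one step.

A \emph{partition matroid} is a direct sum of uniform matroids, called its \emph{blocks}.
For an instance $(\bM,\bB,\bB')$ we put
\[
 B=\bigcup_{i}B_i,\qquad B'=\bigcup_iB'_i,\qquad I=\bigcup_i(B_i\cap B'_i),\qquad \Delta=B\setminus I .
\]
Then $|I|=r-d$ and $|\Delta|=|B'\setminus I|=d$.

\section{Optimal algorithm}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:identical}.

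\subsection{Exchangeability graph}

Let $\bX$ be a feasible basis sequence.
As in~\cite{HIKOS}, the \emph{exchangeability graph} $D(\bM,\bX)$ has vertex set $E$, and it has an arc $(x,y)$ whenever, for some $i$, we have $x\in X_i$, $y\in E_i\setminus X_i$, and $x\in C_i(y,X_i)$.
In this case $x$ is an \emph{in-neighbor} of $y$.
A set $V\subseteq E$ is \emph{closed for $\bX$} if it contains all free elements and no arc enters it.
The latter condition says that $V\cap E_i\subseteq\cl_i(X_i\cap V)$ for all $i$.
The next lemma is the usual counting argument behind the matroid union theorem; see~\cite[Chapter~42]{Schrijver}.

\begin{lemma}\label{lem:closed}
If $V$ is closed for one feasible basis sequence, then it is closed for all of them.
In particular, no exchange removes or inserts an element outside $V$.
\end{lemma}
\begin{proof}
Let $V$ be closed for $\bX$, and let $\bY$ be feasible.
For each $i$ we have $|Y_i\cap V|\le\rk_i(V\cap E_i)=|X_i\cap V|$, and so $|Y_i\setminus V|\ge|X_i\setminus V|$.
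On the other hand,
\[
 \sum_i|Y_i\setminus V|\le|E\setminus V|=\sum_i|X_i\setminus V| .
\]
Hence equality holds everywhere.
Thus $\bY$ covers $E\setminus V$, and $Y_i\cap V$ spans $V\cap E_i$ for every $i$.
The last assertion follows because the inserted element is free before an exchange and the removed element is free after it.
\end{proof}

\subsection{Algorithm}\label{sec:algorithm}

The algorithm maintains an \emph{actual} sequence $\bA=(A_1,\dots,A_k)$, a \emph{working} sequence $\bW=(W_1,\dots,W_k)$, a stack of exchanges, and a set $Z\subseteq\bigcup_iW_i$ of \emph{fresh} elements.
Initially $\bA=\bB$, $\bW=\bB'$, $Z=B'$, and the stack is empty.
The working sequence moves toward the actual one, and its exchanges are stored on the stack.
Later they are undone in both sequences, which moves $\bA$ toward $\bB'$.
In this subsection, in-neighbors refer to the current graph $D(\bM,\bW)$.
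We use four procedures.

\begin{description}
\item[\prb{Push}$(i,x,y)$.]
Replace $W_i$ by $W_i-x+y$, replace $Z$ by $Z\setminus\{x\}$, and put $(i,x,y)$ on the stack.

\item[\prb{Align}.]
Repeat the following while some set $A_j$ contains an element $y$ that is free in $\bW$.
If $C_j(y,W_j)$ contains a fresh element, let $x$ be such an element.
Otherwise let $x$ be the root of the current round.
Call \prb{Push}$(j,x,y)$.

\item[\prb{Round}$(y)$.]
Here $y$ is free in $\bW$ and has a fresh in-neighbor $x$, say $x\in W_i$.
Call \prb{Push}$(i,x,y)$ and then \prb{Align}.
The element $y$ is the \emph{root} of this round.

\item[\prb{Unwind}.]
Repeat the following while the stack is nonempty.
Let $(i,x,y)$ be its top entry.
If $x$ has a fresh in-neighbor, call \prb{Round}$(x)$.
Otherwise \emph{pop} the entry: delete it from the stack, replace $W_i$ by $W_i-y+x$ and $A_i$ by $A_i-y+x$, and output the exchange $(i,y,x)$.
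\end{description}

The algorithm itself consists of three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Call \prb{Align} and then \prb{Unwind}.
We regard this call of \prb{Align} as the \emph{initial round}; it has no root.
\item Go through the elements $y\in E\setminus B'$, beginning with those in $B\setminus B'$.
If $y$ has a fresh in-neighbor, call \prb{Round}$(y)$ and then \prb{Unwind}.
\item Answer yes if $\bA=\bB'$, and no otherwise.
\end{enumerate}

\begin{lemma}\label{lem:invariant}
The algorithm is well defined and terminates.
Statements \textup{(a)} and \textup{(b)} below hold at all times, and \textup{(c)} holds after every round and every pop.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The stack, read from the bottom, is a reconfiguration sequence from $\bB'$ to $\bW$, and the output is a reconfiguration sequence from $\bB$ to $\bA$.
\item $A_i\cap Z=B_i\cap Z$ and $W_i\cap Z=B'_i\cap Z$ for all $i$.
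\item $A_i\setminus Z=W_i\setminus Z$ for all $i$, and $\bA$ and $\bW$ have the same free elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Both elements of a stack entry are non-fresh from the time of its push.
This gives (b).

Consider a round.
Its root, if there is one, is free in $\bA$ by (c), so \prb{Align} never inserts it.
Throughout the round,
\begin{equation}\label{eq:round}
 \text{every non-fresh element of $W_j$ other than the root belongs to $A_j$} \qquad (j\in[k]).
\end{equation}
Indeed, this holds at the start of the initial round because then $Z=B'$, and at the start of a later round by (c).
It is preserved because \prb{Align} inserts only elements of $A_j$ into $W_j$.

Suppose that \prb{Align} considers $y\in A_j$ and that $C_j(y,W_j)$ has no fresh element.
This circuit is not contained in the basis $A_j$, so by~\eqref{eq:round} the round has a root and the circuit contains it.
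Hence every push is an exchange.
Each push removes a fresh element or the root, so the round terminates.

At the end of the round, every free element of $\bW$ is free in $\bA$.
Both sequences have $|E|-r$ free elements, so they have the same ones, and the root is among them.
Now~\eqref{eq:round} gives $W_j\setminus Z\subseteq A_j$ for all $j$.
Since $\bigcup_jW_j=\bigcup_jA_j$ and the sets $A_j$ are disjoint, (c) follows.

Next consider the pop of $(i,x,y)$.
By (a), $x$ is free in $\bW$ and the circuit $C=C_i(x,W_i)$ contains $y$.
As $x$ has no fresh in-neighbor, $C\cap Z=\emptyset$.
By (c), $x$ is free in $\bA$ and $C-x\subseteq A_i$.
Thus $C=C_i(x,A_i)$, and $(i,y,x)$ is an exchange for $\bA$ as well.
So (a) and (c) are preserved.

Finally, every non-initial round decreases $|Z|$, and every pop corresponds to a push.
Hence the algorithm terminates.
\end{proof}

A non-initial round has a simple form.
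After each of its pushes but the last, exactly one element is free in $\bW$ and not in $\bA$, namely the element just removed.
Hence the round is described by a sequence
\begin{equation}\label{eq:chain}
 x_0,\ x_1,\ \dots,\ x_m,\ x_{m+1}=x_0 \qquad (m\ge1),
\end{equation}
where $x_0$ is the root, the successive pushes insert $x_s$ and remove $x_{s+1}$ for $s=0,\dots,m$, and $x_1,\dots,x_m$ are fresh until they are removed.

\begin{lemma}\label{lem:length}
The algorithm makes at most $2r-\ceil{d/2}$ pushes.
\end{lemma}
\begin{proof}
Charge each push that removes a fresh element to that element.
This leaves only the last push of each non-initial round~\eqref{eq:chain}.
If one of $x_1,\dots,x_m$ lies in $I$, charge the last push to it.

Otherwise $m\ge2$.
To see this, suppose that $m=1$ and that the root is inserted into $W_i$.
Then $x_1$ is removed from $W_i$, and \prb{Align} inserts it into $W_i$ again.
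So $x_1\in B'_i\cap B_i\subseteq I$ by Lemma~\ref{lem:invariant}\,(b), a contradiction.
We may therefore charge one half of the last push to each of $x_1$ and $x_2$.

Every element of $I$ is charged at most $2$, and every element of $B'\setminus I$ at most $3/2$.
The total is at most $2(r-d)+3d/2=2r-d/2$.
\end{proof}

Call $y\in E$ \emph{spanned} if $y\in\cl_i(A_i\setminus Z)$ for every $i$ with $y\in E_i$.

\begin{lemma}\label{lem:spanned}
A spanned element stays spanned.
An element removed by a push is spanned once that push has been popped, and an element of $E\setminus B'$ is spanned after its iteration of Step~2.
At termination, $E\setminus Z$ is closed for $\bB'$.
\end{lemma}
\begin{proof}
A round leaves $\bA$ unchanged and shrinks $Z$.
A pop exchanges two elements of a circuit of $M_i$ that is disjoint from $Z$, so it does not change $\cl_i(A_i\setminus Z)$.
This proves the first assertion.

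By Lemma~\ref{lem:invariant}\,(c), a free element that has no fresh in-neighbor between rounds is spanned.
This applies to $x$ when $(i,x,y)$ is popped.
An element treated in Step~2 either has no fresh in-neighbor or becomes the root of a round.
In the latter case it is removed by the last push of that round, which is popped in the same iteration.

At termination the stack is empty, so $\bW=\bB'$ and $A_i\setminus Z=B'_i\setminus Z$ for all $i$.
Every element of $E\setminus Z$ lies in $E\setminus B'$ or was removed by a push, and is therefore spanned.
Thus $E\setminus Z$ is closed for $\bB'$.
\end{proof}

The equivalence of (i) and (iii) in the next lemma is the characterization of Hanaka et al.~\cite{HIKOS}, who phrase it in terms of the coloops of the matroid union.

\begin{lemma}\label{lem:criterion}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a reconfiguration sequence from $\bB$ to $\bB'$.
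\item The algorithm ends with $\bA=\bB'$.
\item In $D(\bM,\bB)$, every element of $\Delta$ has a directed path to a free element.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:invariant}\,(a) shows that (ii) implies (i).
Let $R$ be the set of elements that have a directed path, possibly of length zero, to a free element in $D(\bM,\bB)$.
It is the smallest closed set for $\bB$.
If (i) holds, then every element of $\Delta$ is removed by some exchange, and Lemma~\ref{lem:closed} gives $\Delta\subseteq R$.
This is (iii).

Assume (iii), so that $E\setminus R\subseteq I$.
By Lemmas~\ref{lem:spanned} and~\ref{lem:closed}, the final set $E\setminus Z$ is closed for $\bB$, so it contains $R$.
Hence $Z\subseteq I$, and $B_i\cap Z=B'_i\cap Z$ for all $i$.
Lemma~\ref{lem:invariant}\,(b) and (c) now give $\bA=\bW=\bB'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph*{Upper bounds.}
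The answer is correct by Lemma~\ref{lem:criterion}.
The output has one exchange for each push, so Lemma~\ref{lem:length} bounds its length.
Choosing $x$ in \prb{Align}, or searching for a fresh in-neighbor of a given element, takes $O(r)$ oracle calls and time.
There are $O(r)$ pushes, pops, and rounds, and Step~2 has $|E|-r$ iterations.
The total is $O(r|E|)$.

We remark that for spanning trees of an $n$-vertex graph, one can store each $W_i$ as a dynamic tree~\cite{ST}.
An exchange, or a search for a fresh edge on a tree path, then takes $O(\log n)$ amortized time.
The algorithm therefore runs in $O(k|E|\log n)$ time.

\paragraph*{Lower bound on the length.}
For $q\ge0$, consider a gadget with elements $s_0,\dots,s_q,a,b$ and the $q+2$ blocks
\[
 \{s_0,s_1\},\ \dots,\ \{s_{q-1},s_q\},\ \{s_q,a,b\},\ \{a,b\},
\]
all of rank one.
Nonconsecutive blocks are disjoint, so we may assign the blocks alternately to $M_1$ and $M_2$.
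In $\bB$ the blocks hold $s_1,\dots,s_q,a,b$, in this order, and in $\bB'$ they hold $s_1,\dots,s_q,b,a$.

The last block can change only while the preceding one holds $s_q$.
At that time every block $\{s_{j-1},s_j\}$ holds $s_{j-1}$.
Hence each of the first $q+1$ blocks changes at least twice, and $2q+3$ exchanges are necessary.
They also suffice: shift the blocks until $s_q$ is free, swap $a$ and $b$ in three exchanges, and shift back.

Let $2\le d\le r$.
Take disjoint copies of one gadget with $q=r-d$ and of $\floor{d/2}-1$ gadgets with $q=0$.
If $d$ is odd, add a block of rank one on two new elements that holds one of them in $\bB$ and the other in $\bB'$.
This instance has parameters $r$ and $d$, and its distance is $2(r-d)+\floor{3d/2}=2r-\ceil{d/2}$.

\paragraph*{Lower bound on the number of oracle calls.}
Let $|E|>r\ge4$.
Partition $E$ into $P$, $Q$, and $\{a,b\}$ with $|P|=\floor{r/2}-1$.
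Put $q=r-|P|-2$, so that $0<q<|Q|$, and fix a $q$-element set $Q_0\subseteq Q$.
Let $M_2$ have a block $P+a+b$ of rank $1$ and a block $Q$ of rank $q$.
Let $M_1$ be the matroid on $E$ whose only bases are $P+a$ and $P+b$.
For $x\in P$ and $y\in Q$, let $M_1^{xy}$ have these two bases and also $P-x+y+a$ and $P-x+y+b$.
All of these are partition matroids.
Set $\bB=(P+a,Q_0+b)$ and $\bB'=(P+b,Q_0+a)$.

For $(M_1,M_2)$ the answer is no, because no element of $P+a+b$ is ever free.
For $(M_1^{xy},M_2)$ the answer is yes.
We make $y$ free by at most one exchange inside $Q$, perform
\[
 (1,x,y),\quad(2,b,x),\quad(1,a,b),\quad(2,x,a),\quad(1,y,x),
\]
and restore $Q_0$.

An oracle call distinguishes $M_1$ from $M_1^{xy}$ for at most one pair $(x,y)$.
Consider an algorithm with error probability at most $1/3$, run on $(M_1,M_2)$.
For each pair, it must make a distinguishing call with probability at least $1/3$.
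Its expected number of calls is thus at least $|P||Q|/3=\Omega(r|E|)$.
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:identical}}

Let all $M_i$ be equal to a matroid of rank $\rho$ with rank function $\rk$ and closure operator $\cl$.
We refine the algorithm by maintaining a set $U$, initially empty.
Every push adds its two elements to $U$, and every iteration of Step~2 begins by adding its element $y$ to $U$.
We impose three rules.
\begin{enumerate}[label=(R\arabic*)]
\item Whenever $U$ grows, all fresh elements of $I\cap\cl(U)$ are \emph{absorbed}: they are deleted from $Z$ and added to $U$.
This does not change $\cl(U)$.
\item In the initial round, \prb{Align} removes a fresh element of $B$ whenever the circuit contains one.
\item Consider a later round~\eqref{eq:chain}.
Let $U_0$ be the set $U$ at its start, and put $Y_s=\cl(U_0\cup\{x_1,\dots,x_s\})$.
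When \prb{Align} inserts $x_s$, it removes a fresh element outside $Y_{s-1}$ whenever the circuit contains one.
\end{enumerate}
Note that $U\cap B'=B'\setminus Z$, and that the root of a round belongs to $U_0$.
The rules can be carried out in polynomial time.

The refined algorithm is still correct.
By Lemma~\ref{lem:invariant}\,(b), an element being absorbed lies in $A_j\cap W_j$ for some $j$.
So absorption preserves~\eqref{eq:round} and the statements of Lemma~\ref{lem:invariant}.
Moreover, an absorbed element lies in the closure of the non-absorbed elements of $U$, so it is spanned as soon as all of these are.
Hence Lemmas~\ref{lem:spanned} and~\ref{lem:criterion} remain valid.

Let $p$ be the number of pushes made so far, and consider the potential
\[
 \Psi=3\,|B'\setminus Z|-\rk(U)-2p ,
\]
which is initially zero.

\begin{lemma}\label{lem:potential}
No round decreases $\Psi$.
\end{lemma}
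\begin{proof}
Let $a$ be the number of elements absorbed during the round.

First consider the initial round, and let $m$ be its number of pushes.
At its end $\bigcup_iW_i=B$.
Thus all elements of $B'\setminus B$ have been removed, and $U$ consists of $m+a$ elements of $B'$ together with $B\setminus B'$.
For $x\in B'\setminus B$, let $C_x$ be the circuit used when $x$ was removed.
By (R2), the elements of $C_x$ that were fresh at that time lie in $B'\setminus B$.
Hence $C_x\subseteq U$ at the end of the round.
Also, $C_x$ contains no element of $B'\setminus B$ that was removed before $x$, since these elements remain free during the round.
We can therefore delete the elements of $B'\setminus B$ from $U$, in the order of their removal, without changing its rank.
As $|B'\setminus B|=|B\setminus B'|$, we obtain $\rk(U)\le m+a$.
So $\Psi\ge3(m+a)-(m+a)-2m\ge0$.

Now consider a later round~\eqref{eq:chain}, and put $\delta=\rk(Y_m)-\rk(Y_0)\le m$.
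The change of $\Psi$ is
\[
 3(m+a)-\delta-2(m+1)=m-\delta-2+3a .
\]
This is positive if $a\ge1$.
So assume $a=0$.
It suffices to prove that $m\ge2$ and $Y_m=Y_{m-2}$.

Let the root be inserted into $W_i$.
The last push inserts $x_m\in A_i$ into $W_i$, and its circuit $C$ has no fresh element.
Hence $C-x_m\subseteq U_0\cup\{x_1,\dots,x_{m-1}\}$, and so $x_m\in Y_{m-1}$.
Since $x_m$ was not absorbed when $\cl(U)=Y_{m-1}$, it does not belong to $I$.
By Lemma~\ref{lem:invariant}\,(b), it was therefore removed from some $W_j$ with $j\ne i$.
As $x_1$ was removed from $W_i$, we have $m\ge2$.
The element $x_{m-1}$ was inserted into $W_j$, so it is not in $C$.
It follows that $x_m\in Y_{m-2}$.

Finally, let $C'$ be the circuit used when $x_{m-1}$ was inserted.
The element removed then was $x_m\in Y_{m-2}$, so by (R3) all fresh elements of $C'$ lay in $Y_{m-2}$.
The non-fresh elements of $C'-x_{m-1}$ lay in $U_0\cup\{x_1,\dots,x_{m-2}\}$.
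Thus $x_{m-1}\in Y_{m-2}$ as well, and $Y_m=Y_{m-2}$.
\end{proof}

\paragraph*{Upper bound.}
Pops do not affect $\Psi$.
By Lemma~\ref{lem:potential}, $\Psi$ can decrease only when an iteration of Step~2 adds its element $y$ to $U$.
It then decreases by at most one, and only if $\rk(U)$ increases.
Consequently $\Psi\ge-\rk(U)$ at termination, that is, $2p\le3|B'\setminus Z|\le3k\rho$.
This proves the bound for even $k$.

Let $k$ be odd.
Call a moment \emph{quiet} if it immediately precedes an iteration of Step~2 with $y\notin B$, or if it is the end of the algorithm.
At a quiet moment the stack is empty and all elements of $B\setminus B'$ have been treated.
By Lemma~\ref{lem:spanned}, every element of $U$ is then spanned, so
\[
 B'_i\setminus Z\ \subseteq\ U\ \subseteq\ \cl(B'_i\setminus Z)\qquad(i\in[k]).
\]
Hence $|B'\setminus Z|=k\rk(U)$, and $\Psi=(3k-1)\rk(U)-2p$ is even.

The elements of $B\setminus B'$ enter $U$ in the initial round, so $\Psi\ge0$ at the first quiet moment.
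Between consecutive quiet moments $\Psi$ decreases by at most one, and hence, by parity, not at all.
At termination we obtain $2p\le(3k-1)\rk(U)\le(3k-1)\rho$, as required.

\paragraph*{Lower bound.}
Take a path with $\rho$ edges and replace each edge by a bundle of $k+1$ parallel edges.
A spanning tree uses one edge of each bundle, and every exchange takes place within a bundle.
For $k=1$, two disjoint spanning trees have distance $\rho$.

For $k\ge2$, choose a permutation of $[k]$ with $\floor{k/2}$ cycles and no fixed point.
Let $\bB$ be any sequence of $k$ disjoint spanning trees, and obtain $\bB'$ by permuting the trees accordingly.
The spare edge of each bundle makes this a yes-instance.
In each bundle, every tree must change its edge.
Moreover, in each cycle of the permutation, the first tree to do so finds its target edge occupied, and so it must change twice.
The distance is therefore at least $\rho(k+\floor{k/2})=\rho\floor{3k/2}$.
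This completes the proof of Theorem~\ref{thm:identical}.

\section{Approximability of finding a shortest reconfiguration sequence}

In this section we prove Theorem~\ref{thm:approx}.
Although the exchangeability graph changes with every exchange, we show that its initial state determines the distance up to an additive error of $d/2$.

\subsection{Connectors}

Consider a yes-instance, and write $D=D(\bM,\bB)$.
A set $S\subseteq I$ is a \emph{connector} if every element of $\Delta$ has a directed path to a free element in $D-(I\setminus S)$.
By Lemma~\ref{lem:criterion}, $I$ is a connector.
Let $\tau$ be the minimum size of a connector.

\begin{lemma}\label{lem:connector}
A connector $S$ yields a reconfiguration sequence of length at most $\floor{3d/2}+2|S|$, and a reconfiguration sequence of length $\ell$ yields a connector of size at most $(\ell-d)/2$.
Both can be computed in polynomial time.
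In particular,
\begin{equation}\label{eq:distance}
 d+2\tau\ \le\ \dist(\bB,\bB')\ \le\ \floor{3d/2}+2\tau .
\end{equation}
\end{lemma}
\begin{proof}
Let $S$ be a connector, and put $J=I\setminus S$.
Note that $J\cap B_i=J\cap B'_i$.
In each $M_i$, contract $J\cap B_i$ and delete the other elements of $J$.
The bases of the resulting minor are the sets $X\subseteq E_i\setminus J$ for which $X\cup(J\cap B_i)$ is a basis of $M_i$.
The sequences $(B_i\setminus J)_i$ and $(B'_i\setminus J)_i$ form an instance for these minors.
It has total rank $d+|S|$, the same set $\Delta$, the same free elements, and exchangeability graph $D-J$.
It is a yes-instance by Lemma~\ref{lem:criterion}, and Theorem~\ref{thm:main} gives a reconfiguration sequence of length at most
\[
 2(d+|S|)-\ceil{d/2}=\floor{3d/2}+2|S| .
\]
The same exchanges transform $\bB$ into $\bB'$.

Conversely, take a reconfiguration sequence of length $\ell$.
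Let $S$ consist of the elements $s\in I$ that are inserted, at some step, into a basis whose index $j$ satisfies $s\notin B_j$.
Each element of $S$ is inserted at least twice, since it must return to its own basis.
Each element of $B'\setminus I$ is inserted at least once.
Hence $\ell\ge d+2|S|$.

Put $J=I\setminus S$, and delete from each $M_j$ its elements in $J\setminus B_j$.
The given reconfiguration sequence remains valid for the new matroids.
By Lemma~\ref{lem:criterion}, every element of $\Delta$ has a path to a free element in the new exchangeability graph.
This graph is a subgraph of $D$ in which no arc has its head in $J$.
The paths therefore avoid $J$, and $S$ is a connector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}\,\textup{(i)}]
We may assume that $d\ge1$.
Reverse the arcs of $D$, identify all free elements into a root, and take $\Delta$ as the set of terminals.
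Give cost $1$ to the arcs whose head is in $I$, and cost $0$ to all others.
The cost of an arborescence from the root is the number of its vertices in $I$, so the optimum is $\tau$.
An $\alpha(d)$-approximate solution gives a connector of size at most $\alpha(d)\tau$.
By Lemma~\ref{lem:connector}, we obtain a reconfiguration sequence of length at most
\[
 \tfrac32d+2\alpha(d)\tau\le\max\{\alpha(d),3/2\}\,(d+2\tau)\le\max\{\alpha(d),3/2\}\dist(\bB,\bB').\qedhere
\]
\end{proof}

\subsection{Construction}

We turn to part (ii).
Consider an instance of \DST{} with a loopless digraph $H_0=(V_0,A_0)$, costs $c$, root $o$, and a set $X\subseteq V_0-o$ of $t\ge1$ terminals, all reachable from $o$.
Let $\OPT$ be its optimum.
By adding vertices and arcs of cost zero, we may assume that all out-degrees are at most two and that the terminals have out-degree zero.

Let $\lambda$ be the largest distance from $o$ to a terminal, so that $\lambda\le\OPT\le t\lambda$.
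The case $\lambda=0$ is trivial.
Otherwise we delete all arcs of cost greater than $t\lambda$ and put
\[
 N=\ceil{7|V_0|/\varepsilon},\qquad c'(a)=\ceil{Nc(a)/\lambda}+2\quad(a\in A_0).
\]
The new costs are polynomially bounded integers.
Since an arborescence has fewer than $|V_0|$ arcs, the optimum $\OPT'$ for $c'$ satisfies
\begin{equation}\label{eq:rounding}
 \OPT'\le(N/\lambda)\OPT+3|V_0| .
\end{equation}

Obtain $H$ from $H_0$ by subdividing each arc $a$ with $c'(a)$ new \emph{inner} vertices.
Label the arcs of $H$ with $1$ and $2$ so that arcs with the same tail have different labels and the labels alternate along each subdivided arc.

We now define a graph $G$.
It has the vertices of $H$ and a \emph{core}, which is a complete graph on $2k$ new vertices $z_1,\dots,z_{2k}$.
Decompose the core into $k$ Hamiltonian paths $P_1,\dots,P_k$, using Walecki's classical construction.
For $v\in V(H)$ and $i\in[k]$, add the edge
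\[
 e_i(v)=\begin{cases} vw & \text{if $H$ has an arc $(v,w)$ with label $i$},\\ vz_i & \text{otherwise.}\end{cases}
\]
Finally add the edge $f=oz_{2k}$.
The graph $G$ is simple and has polynomial size.

Let $B_i=E(P_i)\cup\{e_i(v)\mid v\in V(H)\}$.
Every directed cycle of $H$ carries both labels, so following the edges $e_i(\cdot)$ from any vertex leads to the core.
Hence $B_1,\dots,B_k$ are disjoint spanning trees, and $f$ is the only free edge.
For every terminal $x$ we have $e_1(x)=xz_1$ and $e_2(x)=xz_2$.
Obtain $\bB'$ from $\bB$ by swapping these two edges between the first two trees, for all $x\in X$.
The results are again spanning trees.
We have $\Delta=\{e_1(x),e_2(x)\mid x\in X\}$ and $d=2t$.

\subsection{Correctness}

In this subsection, in-neighbors refer to the fixed graph $D=D(\bM,\bB)$, whose vertices are the edges of $G$.
For $v\in V(H)$, let $\pi_i(v)$ be the path in $B_i$ from $v$ to the core.
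For a core vertex $v$, let $\pi_i(v)$ be the trivial path.
We use three immediate facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $\pi_i(v)$ enters an inner vertex $w$, then its next edge is $wz_i$.
\item Every in-neighbor of an edge $vw$ is a core edge or lies on $\pi_i(v)$ or $\pi_i(w)$ for some $i$.
\item If $vw$ is an edge outside $B_i$, $w\in V(H)$, and $\pi_i(v)$ avoids $w$, then $e_i(w)$ is an in-neighbor of $vw$.
\end{enumerate}

\begin{lemma}\label{lem:forward}
The constructed instance is a yes-instance, and $\tau\le\OPT'+2|V_0|$.
\end{lemma}
\begin{proof}
Let $F\subseteq A_0$ be an optimal arborescence for $c'$.
Let $S$ consist of the edges $e_1(u),e_2(u)$ for $u\in V_0\setminus X$ and of the edges on the subdivided arcs of $F$.
A subdivided arc $a$ has $c'(a)+1$ edges, and the first of them is among the edges $e_1(u),e_2(u)$.
So $|S|\le\OPT'+2|V_0|$.

Let $\{i,j\}=\{1,2\}$.
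We make two observations.

First, if $u\in V_0$, then $e_i(u)$ is an in-neighbor of $e_j(u)$.
Indeed, the other end $v$ of $e_j(u)$ is a core vertex or the first inner vertex of an arc.
In the latter case, $\pi_i(v)$ goes to the second inner vertex of this arc and then, by (F1), to the core.
Thus $\pi_i(v)$ avoids $u$, and (F3) applies.

Second, if $(v,w)$ is an arc of $H$ with label $j$, then $e_i(w)$ is an in-neighbor of $vw$.
Indeed, one of $v$ and $w$ is inner, so this arc is the only one leaving $v$ or the only one entering $w$.
Thus $\pi_i(v)$ avoids $w$, and (F3) applies again.
If $w$ is inner, then $e_i(w)$ is the next edge of the subdivided arc.

By (F3), $e_1(o)$ is an in-neighbor of $f$.
The two observations now show, by induction along $F$, that for every vertex $u$ of $F$ both $e_1(u)$ and $e_2(u)$ have a path to $f$ in $D-(I\setminus S)$.
This includes all edges of $\Delta$.
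So we have a yes-instance by Lemma~\ref{lem:criterion}, and $S$ is a connector.
\end{proof}

\begin{lemma}\label{lem:backward}
From a connector $S$, one can compute in polynomial time a solution $F\subseteq A_0$ of the \DST{} instance with $c'(F)\le|S|$.
\end{lemma}
\begin{proof}
For an inner vertex $w$, let $\Gamma(w)$ consist of the edge of $G$ given by the arc entering $w$ and of the edges joining $w$ to the core.
These sets are pairwise disjoint and avoid $\Delta+f$.
Call $w$ \emph{blocked} if $S\cap\Gamma(w)=\emptyset$.
Let $F$ be the set of arcs of $H_0$ that have no blocked inner vertex.
Then $c'(F)\le|S|$.

Let $R$ be the set of vertices reachable from $o$ in $H$ without visiting a blocked vertex.
We claim that if an edge $g$ has a path to $f$ in $D-(I\setminus S)$, then all ends of $g$ lie in $R$ or in the core.
We use induction on the length of the path.
The claim holds for $f$ and for core edges.
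Otherwise, by (F2) and the induction hypothesis, $g$ lies on $\pi_i(v)$ for some $i$ and some $v\in R$.

Suppose that $g$ has an end in $V(H)\setminus R$.
The first vertex $w$ of $\pi_i(v)$ outside $R$ is then blocked.
By (F1), it is the last vertex of $\pi_i(v)$ before the core.
Hence $w$ is an end of $g$, and $g\in\Gamma(w)\subseteq I\setminus S$.
This contradiction proves the claim.

Applying the claim to $e_1(x)\in\Delta$ shows that every terminal $x$ belongs to $R$.
So $F$ contains a path from $o$ to every terminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}\,\textup{(ii)}]
Write $\alpha=\alpha(2t)$.
By~\eqref{eq:distance} and Lemma~\ref{lem:forward}, the given algorithm finds a reconfiguration sequence of length
\[
 \ell\le\alpha\,(3t+2\OPT'+4|V_0|)\le\alpha\,(2\OPT'+7|V_0|).
\]
Lemmas~\ref{lem:connector} and~\ref{lem:backward} turn it into a solution $F$ with $c'(F)\le\ell/2$.
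By~\eqref{eq:rounding} and $\lambda\le\OPT$,
\[
 c(F)\le\frac{\lambda}{N}\,c'(F)\le\alpha\Bigl(\OPT+\frac{7|V_0|}{N}\,\lambda\Bigr)\le(1+\varepsilon)\,\alpha\OPT .\qedhere
\]
\end{proof}

\section{Conclusion}

We determined the largest finite distance between feasible basis sequences, both for arbitrary matroids and for copies of one matroid, and the number of basis oracle calls needed to solve \BSR.
We also showed that the shortest variant is as hard to approximate as \DST, and no harder, up to a constant factor.
Hence it has a polylogarithmic approximation in polynomial time if and only if \DST{} has one.

Two questions remain open.
Our fixed-parameter algorithm loses a factor of $3/2$, and we do not know whether the distance can be computed exactly in fixed-parameter time with parameter $d$, as it can for bipartite matchings~\cite{BHIM}.
Also, the extremal example in Theorem~\ref{thm:identical} uses parallel edges, and we have not determined the exact bound for simple graphs.

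\end{document}
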